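\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\CA}{\mathcal A}
\newcommand{\CH}{\mathcal H}
\newcommand{\CG}{\mathcal G}
\newcommand{\CF}{\mathcal F}
\newcommand{\CX}{\mathcal X}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\Fn}{\mathfrak n}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Ind}{Ind}

\title[Multiplicative decompositions for families of Kummer type]{Multiplicative decompositions for families of generalized Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
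\begin{abstract}
Let $f:\CX\to B$ be a smooth projective family of hyperk\"ahler varieties of generalized Kummer type, of any dimension. We show that over a dense Zariski open subset of $B$, the complex $Rf_*\BQ$ has a decomposition compatible with the cup product. For an arbitrary deformation type with $b_2\ge6$, we deduce the same statement from the Hodge conjecture.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Multiplicative decompositions}
Let $f:\CX\to B$ be a smooth projective morphism of complex varieties. By Deligne \cite{De}, there is a \emph{decomposition}
\[
Rf_*\BQ\cong\bigoplus_iR^if_*\BQ[-i]
\]
inducing the identity on cohomology sheaves. It is \emph{multiplicative} if it identifies the cup product on the left with the sum of the cup products of the local systems on the right. Over a smooth base, the perverse filtration of $f$ is its Leray filtration. A multiplicative decomposition then gives a strongly multiplicative splitting in the sense of \cite{Z}, that is, a second grading of the ring $H^*(\CX,\BQ)$ which splits this filtration.

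\subsection{Voisin's question}
Such splittings are rare, but are expected for two kinds of morphisms in hyperk\"ahler geometry. The first are Lagrangian fibrations. Zhang \cite{Z} treated generalized Kummer varieties of fibered surfaces; see \cite{MSY} for the general conjecture and recent progress. The second are smooth families, for which Voisin \cite{Vo} asked whether a multiplicative decomposition exists over a dense open subset. For hyperk\"ahler fibers, this is the cohomological form of Beauville's splitting principle for Chow rings.

Voisin answered the question for K3 surfaces, Vial \cite{Vi} for their Hilbert schemes, and Fu, Tian and Vial \cite{FTV} for the generalized Kummer varieties of abelian surfaces. These proofs use the surface, which a general polarized deformation does not have. Bergeron and Li \cite{BL} obtained partial results for locally complete families, using the generation of low degree cohomology of orthogonal Shimura varieties by special cycles \cite{BMM}. The obstructions, however, occur up to the middle degree, where such generation fails.

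\subsection{Families of generalized Kummer type}
Our main result covers every dimension and every family. It includes the part of the cohomology which is not generated by tautological classes.

\begin{thm}[Corollary \ref{kummer}]\label{A}
Every smooth projective family of varieties of generalized Kummer type has a multiplicative decomposition over a dense Zariski open subset of the base.
\end{thm}

For a hyperk\"ahler manifold $X$, the group $\Spin(H^2(X,\BQ))$ acts on $H^*(X,\BQ)$ \cite{LL}. Its invariants in $H^*(X^r,\BQ)$ are Hodge classes. Consider the following case of the Hodge conjecture.

\smallskip
$(\dagger)$ These invariants are algebraic on all powers of all projective deformations of $X$.
\smallskip

For generalized Kummer type, the Hodge conjecture for all powers is now known \cite{FF,K}; see also \cite{WW}. So Theorem \ref{A} follows from the next result.

\begin{thm}[Theorem \ref{main}]
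Let $X$ be a hyperk\"ahler manifold with $b_2\ge6$. If $b_2$ is odd, assume $(\dagger)$. Then every smooth projective family of deformations of $X$ has a multiplicative decomposition over a dense Zariski open subset of the base.
\end{thm}

Condition $(\dagger)$ is needed only for the obstructions of degree $b_2-3$ with constant coefficients. We have not been able to remove it in general. We do not treat $b_2\le5$, and we make no claim about Chow rings.

The starting point is that the obstructions extend to the moduli space of hyperk\"ahler metrics. This is a locally symmetric space for $SO(3,b_2-3)$ with walls of codimension three removed. The proof then rests on a spectral estimate at the cusps (Proposition \ref{gap}), on representing classes by currents built from the walls (Proposition \ref{rep}), and on excluding certain exceptional harmonic forms in the middle degree (Proposition \ref{exc}). Special cycles with coefficients are those of Funke and Millson \cite{FM}. Lemma \ref{reg} follows an idea of Kudla and Rallis \cite{KR}, and the averaging in Proposition \ref{exc} adapts the method of Burger--Sarnak and Venkataramana \cite{Ve}.

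Section 2 constructs the obstructions. Sections 3 and 4 contain the representation theory and the analysis. Section 5 constructs the currents, and Section 6 proves the theorems.

\section{Obstruction classes}
\subsection{The normalized decomposition}
Put $R=H^*(X,\BQ)$ and $L=H^2(X,\BQ)$. The Beauville--Bogomolov form on $L$ has signature $(3,m)$, and we assume $m\ge3$. The group $\Spin(L)$ acts on $R$ by algebra automorphisms, and its real Lie algebra contains the Weil operator \cite{LL}. The monodromy group $\Mon\subset GL(R)$ contains with finite index the image of a neat arithmetic subgroup $\Gamma\subset\Spin(L)$ \cite{Vb,So}. By \cite{Kn}, $\Gamma$ is a congruence subgroup.

For $s>0$, let $E_s$ and $C_s$ be the spaces of linear maps $R\to R$ and $R\otimes R\to R$ of degree $-s$. Define $\delta:E_s\to C_s$ by
\[
\delta u(a,b)=u(ab)-u(a)b-(-1)^{s|a|}au(b).
\]
This map is injective, by an argument of Blanchard. Indeed, a derivation of negative degree kills a K\"ahler class $\kappa$, because $H^1=0$ and $\kappa$ is nilpotent. An operator of negative degree commuting with $\kappa$ vanishes by hard Lefschetz. Fix a $\Mon$-equivariant left inverse $\varepsilon$ of $\delta$.

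Let $\CA\in D^b(B)$ be a ring object whose cohomology is a local system of algebras with fiber $R$ and monodromy in $\Mon$. Given a decomposition, the components of the product which lower the degree are classes $o_s\in H^s(B,C_s)$, $s>0$. The decomposition is multiplicative exactly when they all vanish.

\begin{prop}\label{norm}
There is a unique decomposition of $\CA$ with $\varepsilon(o_s)=0$ for all $s>0$. In particular, it commutes with base change.
\end{prop}
\begin{proof}
Consider the spectral sequences of $\CA$ tensored with local systems, and suppose that the differentials before $d_r$ vanish. Then $d_r$ is the product with $d_r(\mathrm{id})\in H^r(B,E_{r-1})$. The Leibniz rule gives $\delta d_r(\mathrm{id})=0$, so $d_r=0$. Hence $\mathrm{id}$ lifts to a decomposition. Changing a decomposition by $1+u$, with $u\in H^s(B,E_s)$, changes $o_s$ by $\pm\delta u$ and fixes the earlier classes. Induction on $s$ proves the proposition.
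\end{proof}
From now on $o_s$ refers to this decomposition.

\subsection{Moduli of metrics}
Let $D$ be the space of positive $3$-planes in $L_\BR$. There is a finite union $\mathcal B\subset L$ of $\Gamma$-orbits of negative vectors, the MBM classes, such that a component of the moduli space of marked hyperk\"ahler metrics of volume one is
\[
D^\circ=D\setminus\bigcup_{\beta\in\mathcal B}\{P:P\perp\beta\};
\]
see \cite{AV1,AV2}. The removed sets are the \emph{walls}. Put $Y=\Gamma\backslash D$ and $Y^\circ=\Gamma\backslash D^\circ$. The universal family lives over an orbifold with coarse space $Y^\circ$, whose finite stabilizers act trivially on $R$. It therefore defines a ring object $\CA$ on $Y^\circ$ and classes $o_s\in H^s(Y^\circ,C_s)$.

For positive $h\in L$, put $D_h=\{P:h\in P\}$. Then $S=\Gamma_h\backslash D_h$ is a Shimura variety of dimension $m$. The part $S^\circ$ off the walls is Zariski open, and parametrizes manifolds on which $h$ is ample \cite[\S3]{BL}. A class on a variety is \emph{generically zero} if it vanishes on a dense Zariski open subset.

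Let $U$ be a tubular neighborhood of $S$ in $\Gamma_h\backslash D$ of small constant radius. It meets only the walls with $\beta\perp h$. Let $U^\circ$ be the complement of the walls in $U$. A point of $U^\circ$ consists of a period $\sigma\perp h$ and a K\"ahler class $\kappa$ close to $h$. The projection $p:U\to S$ forgets $\kappa$. The components of its fibers in $U^\circ$ are convex, and the space of these components is the moduli space $M_h$ of manifolds on which $h$ is nef. So $U^\circ$ and $M_h$ have the same cohomology.

On such a manifold a multiple of $h$ is free and has no higher cohomology. The Kuranishi family of the pair is thus bimeromorphic to a projective family, and is a relative algebraic space \cite{An}. By Artin's criterion, $M_h$ is the coarse space of a smooth, non-separated algebraic stack carrying the universal family.

We regard each representation $V$ of $\Spin(L)$ as a variation of Hodge structure of weight $0$, with half-integral types allowed. Then $H^s(M_h,V)$ has weights $\ge s$. A \emph{Hodge class} is an element of $W_sH^s$ of type $(s/2,s/2)$. By strictness, Hodge classes lift along surjections of such mixed Hodge structures.

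\begin{prop}\label{hodge}
The restriction of $o_s$ to $M_h$ is a Hodge class. Under $(\dagger)$, the component of $o_s$ in the $\Spin(L)$-invariants of $C_s$ is generically zero on $S$.
\end{prop}
\begin{proof}
Morphisms between tensor powers of $\CA$ are cohomology classes on fiber powers of the universal family. Lift the K\"unneth projectors to Hodge classes. The endomorphisms which vanish on cohomology sheaves form a nilpotent ideal, so the lifts can be chosen to be orthogonal idempotents. For the resulting decomposition, all components of the product are Hodge classes. The corrections in Proposition \ref{norm} preserve this property.

Under $(\dagger)$, pass to an \'etale open of $S^\circ$ over which the K\"unneth projectors, the maps $\varepsilon$, and the invariant linear forms on $C_s$ spread out to algebraic cycles. The same argument works with algebraic classes. So the invariant components of $o_s$ are classes of cycles of positive codimension on the base. A transfer completes the proof.
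\end{proof}

\section{Cohomological representations}
\subsection{Notation}
Let $W\subset L$ be a subspace of signature $(2,q)$ or $(3,q)$. Let $G(W)\subset O(W_\BR)$ be the subgroup preserving the orientation of maximal positive subspaces, with maximal compact subgroup $K=SO(2)\times O(q)$ or $SO(3)\times O(q)$. Put $[G(W)]=(\Gamma\cap G(W))\backslash G(W)$ and $Y(W)=[G(W)]/K$. For a negative definite $F\subset L$, we write
\[
G=G(L),\quad H=G(h^\perp),\quad G_F=G(F^\perp),\quad H_F=H\cap G_F,\quad Y_F=Y(F^\perp).
\]
A form with values in a representation $E$ is a $K$-equivariant map $[G(W)]\to\Lambda^*\Fp^*\otimes E$. Its components are its \emph{coefficients}. Currents are forms with distribution coefficients. The Laplacian $\Delta$ acts on coefficients through the Casimir operator. Harmonic forms are always assumed square integrable.

A \emph{type} is an irreducible representation of $O(q)$, labeled by a Young diagram whose first two columns have total length at most $q$. Restriction to $O(q-1)$ removes at most one row. Tensoring with $\Fp$ adds or removes one box. Twisting by $\det$ turns $r$ rows into $q-r$ rows.

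Until Theorem \ref{van}, fix $s=2k$ with $0<s\le m$. Fix also an irreducible complex tensor representation $V$ of $G$ whose diagram has at most $(m+3)/2$ rows. \emph{If $s=m$, we assume that $V$ is nontrivial.}

\subsection{Harmonic forms}
By \cite{VZ}, harmonic forms come from modules $A_{\mathfrak q}(\lambda)$. Here $\mathfrak q=\mathfrak l+\mathfrak u$ is defined by an element $(x_0;x_1,x_2,\dots)$ of a compact torus, with $x_0$ in the first factor of $K$. Up to symmetry, $x_0\ge0$ and $x_1\ge x_2\ge\dots\ge0$. The extremal weight $\lambda$ of the coefficient system is a character of $\mathfrak l$. The highest weights of $K$-types have the form
\begin{equation}\label{ktypes}
\lambda+2\rho(\mathfrak u\cap\Fp)+\text{a sum of weights of }\mathfrak u\cap\Fp.
\end{equation}
Only the lowest $K$-type carries cohomology. As a module over the invariant forms, the cohomology is $H^*(\mathfrak l,\mathfrak l\cap\mathfrak k)$, shifted by $\dim(\mathfrak u\cap\Fp)$.

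\begin{lem}\label{three}
Let $\dim F=j<k$ and $i=k-j$. A harmonic $V$-valued $2i$-form on $Y_F$ is a sum $\gamma_1+\gamma$ with the following properties.
\begin{enumerate}
\item All types in the module generated by the coefficients of $\gamma_1$ have fewer than $i$ rows.
\item We have $\gamma=0$ unless $j=0$, $s=m$, and $V$ has diagram $(\ell^{r+1})$ with $\ell\ge1$ and $0\le r\le k$. In that case $\gamma$ comes from $\mathfrak l=\mathfrak u(1,r)\oplus\mathfrak{so}(1,m-2r)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $q=m-j$. If $x_0>0$, then $\dim(\mathfrak u\cap\Fp)\ge q$, with equality only if every $x_a$ is $0$ or $x_0$. This gives (2).

If $x_0=0$ and exactly $r$ of the $x_a$ are nonzero, then $\dim(\mathfrak u\cap\Fp)=3r\le2i$, so $r<i$. By (\ref{ktypes}), each type has at most $r$ or at least $q-r$ rows. The lowest type is of the first kind, since no twist by $\det$ can occur. Indeed, an invariant form of $SO(3,q-2r)$ which is odd under $O(q-2r)$ has degree at least $q-2r$; this would force $r=j=0$, $s=m$ and $V$ trivial. A twist in the coefficients would need $q+3-r>(m+3)/2$ rows. Since $q-r\ge r+2$, adding and removing boxes never leads to the second kind.
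\end{proof}
We call $\gamma$ \emph{exceptional}. Its $SO(m)$-type is $((\ell+2)^r)$, and all $SO(m)$-types in its module have their first $r$ entries $\ge\ell+2$. Here and below we ignore the sign of the last entry.

On $S$, let $r$ be the number of $a$ with $x_a>x_0$. There are two cases.

\smallskip
(A) $x_0=0$ or $2r=m$. The lowest $K$-type is $(\lambda_0;\lambda_1+2,\dots,\lambda_r+2,0,\dots)$, and $\lambda_0=0$ unless $2r=m$. The cohomology is that of a quadric of dimension $m-2r$, shifted by $2r$. Its Hodge types $(a,b)$ satisfy $|a-b|=2|\lambda_0|$.

(B) $x_0>0$ and $2r<m$. Let $r'$ be the number of $a\ge1$ with $x_a=x_0$. The lowest $SO(m)$-type has $r$ entries $\lambda_a+2$, then $r'$ entries $\lambda_0+1$, then the remaining $\lambda_a$. We have $|a-b|=m-2r-r'+2\lambda_0>0$. If $r'=0$, the module is a discrete series and contributes only in degree $m$.
\smallskip

Let $\CH^s$ be the space of harmonic $V$-valued $s$-forms on $S$. The $L^2$-cohomology of $S$ is finite dimensional, and $\CH^s$ maps onto $W_sH^s(S,V)$, respecting Hodge types \cite{SS,HZ}. So there are no Hodge classes of odd degree on $S$ or $S^\circ$, for any coefficients. A primitive harmonic form of type $(k,k)$ is a sum of forms of two kinds, both from case (A):
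\begin{itemize}
\item forms with $r=k$;
\item when $s=m$, \emph{Euler forms}, given by the primitive middle class of the quadric with $r<k$.
\end{itemize}
The group $O(m-2r)$ acts on that middle class by $\det$. Hence the type of an Euler form has $m-r>k$ rows.

\subsection{Periods}
Let $\omega\in\CH^s$ belong to case (A) with $r=k$, and take values in an irreducible summand $E$ of $V|_H$. Its type $\mu$ has exactly $k$ rows. Let $F\subset h^\perp$ be negative definite of dimension $k$. Put the base point on the cycle $S_F=Y(\langle h,F\rangle^\perp)$ and set
\[
\Phi(x)=\int_{[H_F]}\omega(yx)\,dy,\qquad x\in H.
\]
We assume that these integrals converge for $\omega$ and its derivatives.

\begin{lem}\label{period}
We have $\Phi=0$ if $\lambda_0\ne0$, or if $\omega$ is orthogonal to the cycles $S_F\otimes v$ for all $v\in E^{H_F}$.
\end{lem}
\begin{proof}
Realize $\mu$ in traceless tensors. Tensors invariant under $O(m-k)$ are generated by $F$ and the metric. So restriction to $F$ embeds $\mu^{O(m-k)}$ in the Schur functor $S^\mu F_\BC$.

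The value $\Phi(1)$ is invariant under $SO(2)\times O(m-k)$, so it vanishes if $\lambda_0\ne0$. In the other case, let $v$ run through the traceless parts of elements of $S^\lambda F_\BC$. The normal volume form of $S_F$ corresponds to $(\det F)^2$. So $\Phi(1)$ is orthogonal to $(\det F)^2\otimes S^\lambda F_\BC=S^\mu F_\BC$, and again vanishes.

The function $\Phi$ is real analytic, being harmonic. Suppose that its first nonzero Taylor term at $1$ has order $n\ge1$. This term depends only on the normal space $\BR^2\otimes F$ and takes values in $\mu^{O(m-k)}$. Fixing $n-1$ arguments and a vector of $\BR^2$ gives a nonzero $w\in F^*\otimes\mu^{O(m-k)}$. By (\ref{ktypes}), no type obtained by removing a box from $\mu$ occurs in the module. So all contractions of $w$ vanish, and so do those of its restriction in $F^*\otimes S^\mu F_\BC$. But contraction is injective on this space by Pieri's rule, because $\mu$ has $\dim F$ rows. This is a contradiction.
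\end{proof}

\section{Analysis at the cusps}
\subsection{Decay}
Fix a $\Gamma$-stable lattice $\Lambda\subset L$. For $g\in G$, let $t_a(g)$ be the positive part of minus the logarithm of the $a$-th successive minimum of $g^{-1}\Lambda$. On a Siegel set of $G(W)$, the functions $t_1\ge t_2\ge t_3\ge0$ are the usual torus coordinates, up to sign and bounded error. Put
\[
\phi=t_1+t_2+t_3,\qquad \rho_W=\sum_a(\tfrac12\dim W-a)t_a.
\]
Haar measure has density $e^{-2\rho_W}$ in these coordinates.

A distribution $A$ on $[G(W)]$ has \emph{decay} $t$ if, for every $t'<t$, it is a finite sum of derivatives of functions $f$ with $e^{t'\phi}f\in L^2$. By the Sobolev inequality, this amounts to the bounds $|A*u|\ll e^{\rho_W-t'\phi}$ for all sufficiently differentiable $u$ of compact support. For a smooth function we impose these bounds on all derivatives. Two facts follow at once, the second by duality in the case of push-forward.
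\begin{itemize}
\item A smooth function of decay $t$ pairs with a distribution of decay $t'$ if $t+t'>0$.
\item If $W'\subset W$ has codimension $c$, restriction of smooth functions and push-forward of distributions each lower the decay by $c/2$.
\end{itemize}

\subsection{The Green operator}
Let $W$ have signature $(3,q)$, and let $E$ be an irreducible tensor representation with highest weight $\lambda$. Let $d$ be even with $2\le d\le q$. Put
\[
e=q-d,\qquad b=\tfrac e2-\tfrac16\ \text{ if }e>0,\qquad b=\tfrac12\ \text{ if }e=0.
\]
We normalize the metric so that the torus coordinates are orthonormal.

\begin{prop}\label{gap}
Let $P=MAN$ stabilize an isotropic subspace of dimension $a$. On $E$-valued $d$-forms with coefficients in a representation unitarily induced from $MA$, we have $\Delta\ge ab^2$.
\end{prop}
\begin{proof}
Write $\Fn=\Fn_1\oplus\Fn_2$ according to the weights of $A$. Let $(\Lambda\Fn)_\xi$ be the part of $\Lambda^*\Fn$ of weight $\xi$, and let $\rho_P=a(q+2-a)/2$ be half the top weight. We claim that each irreducible $K_M^0$-module $\mu_0\subset\Lambda^d\Fp$ occurs in
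\begin{equation}\label{claim}
\Lambda\Fp_M\otimes(\Lambda\Fn)_\xi\quad\text{for some }\xi\le\rho_P-ab.
\end{equation}
Recall that $\Fp\cong\Fp_M\oplus\mathfrak a\oplus\Fn$.

Let $a=1$ and $T=\BC^{q-1}$, and indicate $SO(2)$-weights in parentheses. Then $\Fp_M=T(1)\oplus T(-1)$ and $\Fn=T\oplus\BC(1)\oplus\BC(-1)$. So $\mu_0$ occurs in
\[
(\Lambda^xT\otimes\Lambda^yT\otimes\Lambda^zT)(x-y+c),\qquad |c|\le1,\quad x+y+z+|c|\le d,
\]
with $\xi=z+|c|$. Suppose $\xi>d/2$, so that $z>x+y$. If $z\ge2$, replace $(x,y,z)$ by $(x+1,y+1,z-2)$. This only enlarges the representation, since $\Lambda^u\otimes\Lambda^v\subset\Lambda^{u-1}\otimes\Lambda^{v+1}$ for $u>v$. If $z=1$, then $\mu_0\subset\Fp_M$. So we can reach $\xi\le d/2$, and then $\rho_P-\xi\ge(e+1)/2$.

Let $a=2$. Since $\Fn_2$ is trivial, we may take $\xi\le d$. If $d=q$, we also use $\Lambda^q\Fn_1\cong\Lambda^{q-2}\Fn_1$. So $\rho_P-\xi\ge\max(e,1)$.

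Let $a=3$. Under $SO(3)$, the spaces $\Fp_M$ and $\Fn_2$ have spins $2$ and $1$. Thus $\Lambda(\Fp_M\oplus\Fn_2)$ has spins at most $4$. The spins $\le3$ occur in $\Lambda\Fp_M$. Spin $4$ occurs only in degrees $\ge3$, and it occurs in $\Lambda\Fp_M\otimes\Fn_2$. So we may take $\xi\le d$, and $\rho_P-\xi\ge(3e+d-3)/2$. This suffices unless $d=q=4$. In that case $\Lambda\Fn_1$ has only spins $0$ and $1$, so we may take $\xi\le3$. This proves (\ref{claim}).

Now let $\sigma$ be the inducing representation of $M$. By Kuga's formula, $\Delta\ge|\lambda+\rho|^2-c_\sigma$, where $c_\sigma$ is the Casimir eigenvalue plus $|\rho_M|^2$. The representation $\sigma$ has a $K_M^0$-type in common with some $\mu_0\otimes E^*$. Let $\Sigma$ be the spin module of $\Fp_M$. By (\ref{claim}), $\sigma\otimes\Sigma$ has a type in common with $\Sigma\otimes(\Lambda\Fn)_\xi\otimes E^*$. Parthasarathy's Dirac inequality \cite{BW} gives
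\[
c_\sigma\le|w_{\mathfrak t}+v_{\mathfrak t}|^2.
\]
Here $v$ is a weight of $E^*$, the vector $w=\frac12\sum_{\alpha>0}\pm\alpha$ has $A$-weight $\xi-\rho_P$, and the subscript denotes projection to a maximal torus of $K_M$. This projection is the average of the identity and an automorphism of the root system. So $w$ and $w_{\mathfrak t}$ both lie in the convex hull of the Weyl orbit of $\rho$. Hence
\[
\langle w_{\mathfrak t},v\rangle\le\langle\rho,\lambda\rangle,\qquad |v|\le|\lambda|,\qquad |w_{\mathfrak t}|^2\le|\rho|^2-(\rho_P-\xi)^2/a.
\]
Therefore $\Delta\ge(\rho_P-\xi)^2/a\ge ab^2$.
\end{proof}

\begin{cor}\label{green}
Harmonic $d$-forms on $Y(W)$ have decay $b$. For $|t|<b$, the resolvent $(\Delta+z)^{-1}$ on $d$-forms in $e^{-t\phi}L^2$ is holomorphic near $(0,\infty)$. At $0$ it has at most a simple pole, whose residue is the harmonic projection. Its constant term there is the Green operator $\CG$.
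\end{cor}
\begin{proof}
We use the method of Agmon and Combes--Thomas. For a large constant $c$, replace $\phi$ by the maximum of $-\log\operatorname{covol}(I\cap\Lambda)-c\dim I$ over rational isotropic $I\subset W$, including $I=0$. This changes $\phi$ by a bounded amount. Each term has squared gradient $\dim I$.

Choose a partition $1=\sum_{a=0}^3\chi_a^2$ with gradients $O(1/c)$, such that on the support of $\chi_a$ we have $t_u-t_{u+1}<c/4$ for $u>a$, and $t_a-t_{a+1}>c/8$ if $a>0$. Here $t_4=0$. On this support $|\nabla\phi|^2\le a$. The support of $\chi_0$ is compact. For $a>0$ it lies in cusps of parabolics as in Proposition \ref{gap}, where the $N$-orbits have small diameter. There $\Delta$ is large on forms with zero constant term, and is at least $ab^2$ on constant terms. Hence, as quadratic forms,
\[
\Delta-t^2|\nabla\phi|^2\ge\epsilon-C\chi_0^2\quad\text{for some }\epsilon>0.
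\]
The left side is the real part of $e^{t\phi}\Delta e^{-t\phi}$. So $\Delta+z$ is Fredholm of index zero on $e^{-t\phi}L^2$ for $z\ge0$. Applying the inequality to bounded truncations of $\phi$ shows that harmonic forms lie in these spaces. For $t\ge0$, the kernel of $\Delta+z$ is therefore its kernel in $L^2$. The same holds for $t<0$ by duality and the vanishing of the index.
\end{proof}
The same argument applies on $S$ for sufficiently small $|t|$, since $0$ is not in the essential spectrum there.

\subsection{Eisenstein series}
For $t\ge0$, let $\CF_t$ be the space of functions whose derivatives become square integrable after multiplication by $e^{-t\phi}$ and a power of $1+\phi$. For the split form of $SO(3,3)$ we use only $t=0$. Let $\mathfrak A$ be the space of automorphic forms with the generalized infinitesimal character of $E^*$, and put $\mathfrak A_t=\mathfrak A\cap\CF_t$. We use the following results of Franke \cite[Theorems 14, 16 and 18]{Fr}.

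\emph{The module $\mathfrak A$ computes $H^*(Y(W),E)$, and $\mathfrak A_t$ computes the cohomology of forms with coefficients in $\CF_t$. There is a finite filtration of $\mathfrak A$, defined by leading constant terms, whose quotients are direct summands of sums of modules
\[
I(\sigma,\nu)=\Ind_P^{G(W)}(\sigma\otimes e^\nu\otimes\BC[\mathfrak a_P]).
\]
Here $\sigma$ is in the discrete spectrum of the Levi and $\nu$ is dominant. The quotients with $\nu\le t(1,\dots,1)$ in the dominance order make up $\mathfrak A_t$.}

\begin{lem}\label{eis}
Let $n=\dim W$ and $\nu\ne0$. Then $I(\sigma,\nu)\otimes E$ has no cohomology in degrees below $n-2$ if $n$ is odd, and none below $n-3$ if $n$ is even. In signature $(2,q)$, degree $n-3$ occurs only if $\nu=(x+\frac12,x+\frac12)$, where $x$ is the smallest absolute value of an entry of $\lambda+\rho$.
\end{lem}
\begin{proof}
Let the general linear blocks of $P$ have total size $a$, and write $n=2r+2a+c$ with $c\in\{0,1\}$. By \cite[III.3.3]{BW}, a class corresponds to a Weyl conjugate $(x_1,\dots,x_a;y_1,\dots,y_r)$ of $-(\lambda+\rho)$, increasing in each block and with block averages $\nu$. Its degree is at least the number of roots of $\Fn$ positive on this vector, plus the degree of a class of $\sigma$. The entries have distinct absolute values, and are nonzero if $c=1$.

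Let $a=1$, and let $u$ of the $|y_v|$ exceed $x_1$. There are $2r+c-u$ positive roots, and the coefficient system of $\sigma$ has at least $u$ nonzero entries. By \cite{VZ}, the class of $\sigma$ has degree at least $u$, except for a Levi $SO(2,\text{even})$, where the bound is $u-1$. This is the assertion.

Let $a=2$. Since $x_1+x_2>0$, at least $2r$ of the numbers $x_1\pm y_v$, $x_2\pm y_v$ are positive. With $x_1+x_2$ and the short roots, the count is at least $n-3$. If there are two blocks, $x_1-x_2$ adds one. If there is one block and its class has positive degree, that adds one. Otherwise $(x_1,x_2)=(x,x+1)$ with $x\ge0$. Then the count is $n-3$ only if $c=0$ and all $|y_v|>x+1$.

Let $a=3$. A block of size three has entries $(\nu-x,\nu,\nu+x)$ by unitarity. So in all cases two of the $x_u$ are nonnegative, and these give $2r+2c$ positive roots. We need three more.
\begin{itemize}
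\item For blocks $(2,1)$, use $x_1+x_2$ and $x_2\pm x_3$.
\item For blocks $(1,2)$ or $(1,1,1)$, use $x_2+x_3$, $x_1+x_3$ and $x_1-x_2$.
\item For one block, use $x_2+x_3$ and $x_1+x_3$. Either the class of the block has positive degree, or $x=1$, $\nu\ge1$ and $x_1+x_2>0$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{solve}
In the setting of Corollary \ref{green}, every class in $H^d(Y(W),E)$ has a harmonic representative. If $f$ is an exact current of degree $d+1$ and decay $\frac e2-\frac16$, then $f=d\CG d^*f$.
\end{prop}
\begin{proof}
Take $t=0$ if $e>0$ and $t=\frac14$ if $e=0$. Since $d$ is even, Lemma \ref{eis} shows that the cohomology of $\CF_t$ maps onto $H^d$ and injects into $H^{d+1}$. Currents can be smoothed by convolution, up to homotopy. So both the given class and a primitive of $f$ are represented by currents $u$ of decay $-t$. By Corollary \ref{green}, $u$ is the sum of a harmonic form, $\CG dd^*u$ and $\CG d^*du$. The operators $d$ and $d^*$ commute with the resolvent for large $z$. By continuation, $\CG dd^*u=dd^*\CG u$. Both assertions follow.
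\end{proof}

We return to $S$. Put $b_S=\frac12$ if $s<m$ and $b_S=1$ if $s=m$. Let $\CH_0\subset\CH^s$ consist of the forms whose class is generically zero. This subspace is a sum of its Hodge components. It contains all multiples of the K\"ahler form, which is a Chern form.

\begin{prop}\label{pair}
Let $\omega\in\CH^s$ have type $(k,k)$ and be orthogonal to $\CH_0$. Then $\omega$ has decay $b_S$. If $a$ is a closed current of decay $\frac13-b_S$, then $\langle a,\omega\rangle$ depends only on the class of $a$ in $H^s(S,V)$.
\end{prop}
\begin{proof}
We may work with one irreducible summand of $V|_H$. Let $P_1$ and $P_2$ stabilize an isotropic line and an isotropic plane. The normalized central exponents of $\omega$ along $P_1$ and $P_2$ are negative, by square integrability. They are signed sums of one, respectively two, entries of $\lambda+\rho$. So $\omega$ has decay $\frac12$.

Let $s=m$. The entries are now integers, and one of them is $0$. So $\omega$ has decay $1$ unless some constant term along $P_2$ has a nonzero part with exponent $(-\frac12,-\frac12)$. Suppose that it does. This part is square integrable on the Levi, because the exponents along $P_1$ are at most $-1$. It has no logarithmic terms, because $\omega$ is a Casimir eigenform. Its $SL_2$-constituents are discrete series or trivial. Accordingly, the modules which contribute to it have Langlands exponent $(\frac12,\frac12)$ or $(1,0)$.

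In case (A), the Langlands exponent is $(k-r,k-r-1)$ for $r<k$, and $0$ for $r=k$ \cite[Theorem 6.16]{VZ}. So $r=k-1$, and $SL_2$ acts trivially. The infinitesimal character forces $SO(m-2)$ to act with highest weight $(\lambda_1+2,\dots,\lambda_{k-1}+2)$, which is the extreme component of the lowest $K$-type. Since $\omega$ is primitive, the part in question is
\[
\theta\wedge(\omega_1-\omega_2).
\]
Here $\theta\ne0$ is a Kostant class in $H^{m-2}(\Fn,V)$, and $\omega_1,\omega_2$ are the area forms of the two factors of $SO(2,2)$. The form $\omega_1$ belongs to the Levi, and $\omega_2$ is divisible by $d\phi$.

Let $\zeta\in H^{m-1}(\Fn,V)$ be the Kostant class dual to $\bar\theta$. It is a cocycle in a module $I(\sigma,(\frac12,\frac12))$. Modules of this shape make up the quotient of $\mathfrak A_{3/4}$ by its square integrable part. Indeed, $\nu=0$ is excluded by regularity, except along $P_1$. There it would need a unitary representation of $SO(1,m-1)$ with regular integral infinitesimal character and no zero entry, which does not exist. Lift $\zeta$ to an automorphic form $Z$ with coefficients in $\mathfrak A_{3/4}$. Then $dZ$ is harmonic and exact, so $dZ\in\CH_0$. By Stokes' theorem,
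\[
\langle dZ,\omega\rangle=\pm\lim_{\epsilon\to0}\epsilon\int_Se^{-\epsilon\phi}\,d\phi\wedge Z\wedge\bar\omega .
\]
The density of $d\phi\wedge Z\wedge\bar\omega$ decreases exponentially in $t_1-t_2$, and converges as $t_2\to\infty$. So the limit is a nonzero multiple of the integral of $\zeta\wedge\bar\theta\wedge\omega_1$ over the boundary face. This integral is nonzero, a contradiction.

For the last assertion, put $t=b_S-\frac14$. By Lemma \ref{eis}, $\mathfrak A/\mathfrak A_t$ has no cohomology in degree $s-1$. So an exact $a$ has a primitive of decay $-t$, and Stokes' theorem applies.
\end{proof}

\section{Special currents}
\subsection{The complex of walls}
A \emph{flat} of rank $j$ is a negative definite subspace $F\subset L$ of dimension $j$ spanned by vectors of $\mathcal B$. Put $D_F=\{P:P\perp F\}$; it has codimension $3j$. The walls are locally finite. Let $O_F$ be the summand indexed by $F$ of their Orlik--Solomon algebra. At each point of a wall, the complex $(\bigoplus O_F,\partial)$ is acyclic \cite{OT}. So the sheaves $\BC_{D_F}\otimes O_F^*$ resolve the extension by zero of $\BC_{D^\circ}$.

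Dually, a class $\alpha\in H^s(Y^\circ,V)$ is represented by a $\Gamma$-equivariant family of currents $\alpha_F$ on $D_F$, of degree $s-2j$ and with values in $V\otimes O_F$, such that
\begin{equation}\label{cocycle}
d\alpha_F=\pm\sum_{F'\supset F,\ \dim F'=j+1}\partial\,\iota_*\alpha_{F'}.
\end{equation}
Normal orientations are absorbed in $O_F$. For a flat of rank $j\le k$, put
\[
i=k-j,\qquad q=m-j,\qquad e=q-2i=m-s+j,\qquad \vartheta_j=\tfrac e2-\tfrac16.
\]
A distribution on $[G_F]$ is \emph{elementary} if it is a finite sum of terms $\delta_{F'}*v$. Here $F'\supset F$ has rank $k$, $\delta_{F'}$ is Haar measure on $[G_{F'}]$, and $v$ is a compactly supported distribution on $G_F$. Its smoothings are $O(e^{i\phi})$.

A \emph{test form} is a harmonic $s$-form $\omega$ on $S$, for any $h$, which belongs to case (A) with $r=k$, has decay $b_S$, and has all the functions $\Phi$ of Section 3.3 equal to zero.

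\begin{defn}
A distribution $A$ on $[G_F]$ is \emph{special} if it is the sum of an elementary distribution and one of decay $\vartheta_j$, and if for all $u\in C_c^\infty(G_F)$ the following hold.
\begin{enumerate}
\item Every type occurring in $A*u$ has at most $i$ rows.
\item For every $h$, every test form $\omega$ and every $x\in H$,
\[
\int_{[H_F]}(A*u)(y)\,\omega(yx)\,dy=0.
\]
\end{enumerate}
A current is special if its coefficients are.
\end{defn}
The integral converges, because $\vartheta_j+b_S>(j+1)/2$ and $t_3$ is bounded on $[H_F]$.

\begin{lem}\label{stable}
Constant functions on flats of rank $k$ are special, and so are the forms $\gamma_1$ of Lemma \ref{three}. Special currents are stable under $\iota_*$ and under invariant differential operators. Those of degree $2i>0$ and decay $\vartheta_j$ are stable under $\CG$.
\end{lem}
\begin{proof}
The first assertion is the definition of a test form, applied to the projection of $F$ to $h^\perp$. For $\gamma_1$, the decay is given by Corollary \ref{green}. The integral in (2) is a pairing invariant under $O(q)\subset H_F$. The types in the module of $\gamma_1$ have fewer than $i$ rows. Those in the module of $\omega$ have $k$ rows, hence at least $i$ rows after restriction to $O(q)$. So the pairing is zero.

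Push-forward lowers the decay by $\frac12$. It adds at most one row, since $O(q)$ acts on $G_{F'}\backslash G_F$ with stabilizers $O(q-1)$. The integral (2) for $\iota_*A$ unfolds to a finite sum over flats $F'$. Each term is an integral, over a compact subset of $H_{F'}\backslash H_F$, of integrals (2) for $A$. So it vanishes.

For large $z$, the resolvent acts on coefficients by convolution with a kernel which decreases at an arbitrarily high exponential rate. It therefore preserves (1) and (2). Continue analytically to $z=0$, using Corollary \ref{green}.
\end{proof}

Elementary currents need not have decay $\vartheta_j$. The next lemma corrects this.

\begin{lem}\label{reg}
Let $A$ be an elementary current of degree $2i+1$ on $Y_F$, $i\ge1$, with values in an irreducible representation $E$. If $i=1$, assume that $A$ is exact. Then there is a central element $z\in U(\mathfrak g_F)$ killing $E^*$ such that $(1-z)A$ has decay $e/2$.
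\end{lem}
\begin{proof}
Where $t_3$ is large, the short lattice vectors span an isotropic $3$-space $I$, with stabilizer $P$. A flat $F'$ whose $D_{F'}$ passes nearby is spanned by lattice vectors of bounded length. By integrality, $F'\subset I^\perp$. In this region, the constant term of $A$ along $P$ therefore lies in a finite sum of modules induced, without normalization, from representations $|\det|^i\otimes\kappa$ of $GL(I)\times SO(q-3)$. Their infinitesimal characters contain the entries $\frac{e+1}2,\frac{e-1}2,\frac{e-3}2$.

We claim that none of those which contribute has infinitesimal character $\lambda+\rho$. For $e\le2$ the three entries are singular. For $e\ge3$, the first $i$ entries of $\lambda+\rho$ exceed them, so equality would give $\kappa_a=\lambda_a+3$ for $a\le i$. Such a $\kappa$ occurs in $\Lambda^d\Fp\otimes E$ only for $d\ge3i$. This is impossible if $i\ge2$. If $i=1$, the $\kappa$-component of the constant term is the differential of the $\kappa$-component of a $2$-form, which is zero.

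Choose $z$ so that $1-z$ kills these finitely many modules. Then $(1-z)A$ has zero constant term for large $t_3$. Its smoothings are thus $O(e^{i\phi-ct_3})$ for every $c$. The first two coordinates of $\rho_{F^\perp}-i\phi$ are $\frac{e+1}2$ and $\frac{e-1}2$, and $t_1\ge t_2$. So the decay is $e/2$.
\end{proof}

\begin{prop}\label{rep}
Every $\alpha\in H^s(Y^\circ,V)$ is the sum of the class of a cocycle (\ref{cocycle}) whose components are special and the class of an exceptional form $\gamma$.
\end{prop}
\begin{proof}
We use descending induction on $j$. For $j=k$, the current $\alpha_F$ is a flat section. By Borel density it is fixed by $G_F^0$. It is fixed by $G_F$, since $V$ has too few rows to contain the character $\det$ of $G_F$. So its coefficients are constant, and it is special.

Let $j<k$, and treat each irreducible summand of $V|_{G_F}$ separately. By (\ref{cocycle}) and Lemma \ref{stable}, $f=d\alpha_F$ is special. If $i=1$, it is elementary. Apply Lemma \ref{reg} to its elementary part. Then $f'=(1-z)f$ has decay $\vartheta_j$. By Wigner's lemma, $z=dT+Td$ for an invariant differential operator $T$. Hence $f=f'+dTf$, and $f'$ is exact. By Proposition \ref{solve}, the special current $Tf+\CG d^*f'$ is a primitive of $f$, and
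\[
\alpha_F=Tf+\CG d^*f'+(\text{harmonic form})+d\beta_F.
\]
Subtracting the total coboundary of $\beta_F$ removes the last term and changes only components of smaller rank. By Lemmas \ref{three} and \ref{stable}, the harmonic form is special, apart from an exceptional summand when $j=0$.
\end{proof}

\subsection{Restriction to the Shimura variety}
The variety $S$ meets the walls, so restricting these currents requires a construction.

\begin{prop}\label{restrict}
Suppose that $\alpha$ is a Hodge class on $M_h$, and let $\gamma$ be as in Proposition \ref{rep}. There is a closed current $a$ on $S$ of decay $\frac13-b_S$ with the following properties.
\begin{enumerate}
\item The class of $a+\gamma|_S$ is a Hodge class extending $\alpha|_{S^\circ}$.
\item The current $a$ is orthogonal to test forms, and to harmonic forms of decay $b_S$ whose type has more than $k$ rows.
\end{enumerate}
\end{prop}
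\begin{proof}
For flats $F\perp h$, we construct a $\Gamma_h$-equivariant family of $H_F$-invariant forms $\tau_F$ on $D_F$. They have degree $m-j$, take values in $O_F^*$ twisted by the orientation, and are supported in the tube. Let $\tau_0$ be an invariant Thom form of $D_h$. Inductively, we solve the equation dual to (\ref{cocycle}),
\[
d\tau_F=\pm\sum_{F'\subset F,\ \dim F'=j-1}\partial^*\tau_{F'}|_{D_F}.
\]
The right side is closed and invariant. By the Thom isomorphism for invariant forms, the obstruction is an invariant $1$-form on $D_h\cap D_F$. There are no nonzero such forms.

The formula $(\alpha_F)\mapsto\sum_{F\perp h}\pm\iota_*p_*(\alpha_F\wedge\tau_F)$ now defines a morphism of complexes of sheaves on $S$. It represents a retraction $Rp_*\BC_{U^\circ}\to\BC_S$, tensored with $V$, which is the ordinary restriction over $S^\circ$. Let $a$ be the image of the special cocycle. Its decay is
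\[
\vartheta_j-\tfrac{j+1}2=\tfrac{m-s}2-\tfrac23\ge\tfrac13-b_S;
\]
the elementary terms are smaller, as $t_3$ is bounded on $S$. Its pairing with a form $\omega$ is a sum of integrals over the $[H_F]$ of smoothings of $\alpha_F$ against $\omega$. So (2) follows from the two conditions defining special currents.

It remains to show that the retraction preserves Hodge classes. For $F\perp h$, let $C\subset F_\BR$ be a chamber of the arrangement defined by $\mathcal B\cap F$. The conditions that $\sigma\perp F$ and that $\kappa$ projects into $C$ define a properly immersed submanifold of $U^\circ$ of codimension $2j$. It is the preimage of a smooth algebraic space which is finite and unramified over $M_h$.

Locally on $S$, the classes of these submanifolds span the cohomology of $U^\circ$, which is generated by the classes dual to the spheres around the walls. Choose combinations of chambers giving a basis of each $O_F$. We obtain an isomorphism
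\[
\bigoplus_{F}\iota_*\BC_{S_F}[-2j]\otimes O_F\cong Rp_*\BC_{U^\circ},
\]
where $F$ runs through $\Gamma_h$-orbits. On cohomology it is given by algebraic Gysin maps. So the components of $\alpha$ are Hodge classes on the $S_F$. Finally, every morphism $\iota_*\BC_{S_F}[-2j]\to\BC_S$ is a multiple of the Gysin map. This proves (1).
\end{proof}

\section{Vanishing and multiplicativity}
\subsection{Exceptional forms}
\begin{prop}\label{exc}
If $\alpha$ is a Hodge class on $M_h$ for every positive $h$, then $\gamma=0$.
\end{prop}
\begin{proof}
We have $s=m$, and $V$ has diagram $(\ell^{r+1})$ with $\ell\ge1$. Let $V'\subset V|_H$ be the summand with the same diagram, and let $\gamma'$ be the $V'$-component of $\gamma|_S$. By Corollary \ref{green}, $\gamma$ has decay $\frac12$. So $\gamma'$ has decay $0$.

\emph{Step 1: $\gamma'$ is orthogonal to harmonic forms.} It suffices to consider harmonic forms $\omega$ with values in $V'$ and $SO(m)$-type $((\ell+2)^r)$. By the list (A), (B), such a form has $|\lambda_0|=\ell$ and belongs to a discrete series. It is cuspidal \cite{Wa} and has no component of type $(k,k)$. So it is orthogonal to $a+\gamma|_S$.

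If $r=k$, then $\omega$ is a test form by Lemma \ref{period}. If $r<k$, then $O(m-2r)$ acts by $\det$ on the top exterior power of $\mathfrak u\cap\Fp$, and the type of $\omega$ has $m-r>k$ rows. In both cases $\omega$ is orthogonal to $a$, hence to $\gamma'$.

\emph{Step 2: an estimate uniform in $h$.} By Step 1, $\gamma'=d\psi$, where $\psi=\CG d^*\gamma'$ has decay $0$. The $SO(m)$-types of $\psi$ are adjacent to $((\ell+2)^r)$ and occur in the module of $\gamma$. So they are obtained by adding one box.

No unitary representation has cohomology of degree $m-1$ with coefficients in $V'$ and such a type. Indeed, it would belong to case (B) with $r'>0$. Its type would have an entry $\ell+1$ if $\lambda_0=\ell$, and $r+1$ entries $\ell+2$ if $\lambda_0=0$. The unitary representations with a given $K$-type and bounded Casimir eigenvalue form a quasi-compact set. So $\Delta\ge c>0$ on $(m-1)$-forms of these types, with $c$ independent of $h$.

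Put $w=e^{-2\epsilon\phi}$. For small $\epsilon$,
\[
\tfrac c2\|w^{1/2}\psi\|^2\le\operatorname{Re}\langle\Delta\psi,w\psi\rangle=\operatorname{Re}\langle\gamma',w\gamma'+dw\wedge\psi\rangle.
\]
Hence $\|w^{1/2}\psi\|\ll\|w^{1/2}\gamma'\|$. By Stokes' theorem,
\begin{equation}\label{uniform}
\Big|\int_Sw\,\gamma'\wedge\bar\gamma'\Big|=\Big|\int_Sdw\wedge\psi\wedge\bar\gamma'\Big|\le C\epsilon\int_Sw|\gamma|^2,
\end{equation}
with $C$ independent of $h$ and $\epsilon$. The wedge product uses the invariant bilinear form of $V$.

\emph{Step 3: averaging over $h$.} Fix a positive real vector $h_0$ in the base plane, with stabilizer $H_0$. A positive $h\in\Lambda$ determines a closed $H_0$-orbit in $[G]$ lying over $S$. Let $\mu_h$ be its Haar measure. Put $\mu^N=N^{-m-3}\sum\mu_h$, summed over the $\Gamma$-orbits with $N^2\le(h,h)\le2N^2$.

The integral against $\mu^N$ of the periodization of a function in $C_c(G)$ is a Riemann sum over $N^{-1}\Lambda$. So $\mu^N$ tends to a Haar measure. Counting lattice points in a ball shows that the lift of $\mu^N$ to $G$ gives mass $O(e^{\phi(g)})$ to the unit ball at $g$, uniformly in $N$. Since $w|\gamma|^2\ll e^{2\rho_L-(1+\epsilon)\phi}$, we may pass to the limit in (\ref{uniform}). Then we let $\epsilon\to0$, and obtain
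\[
\int_Y\gamma\wedge\Xi\wedge\bar\gamma=0.
\]
Here $\Xi$ is the average over $G/H_0$ of the current of $D_{h_0}$ tensored with the projector onto $V'$. It is a closed invariant $m$-form with values in $\operatorname{End}V$.

Nontrivial irreducible finite dimensional modules have no relative Lie algebra cohomology. So we may replace $\Xi$ by its scalar part. This is a nonzero multiple of the average of the volume forms of the spaces $z\otimes\BR^m\subset\Fp$, for $z\in S^2$. By Wick's formula, it is a nonzero multiple of the Euler form of the bundle $P^\perp$.

The compact dual of $\mathfrak l$ is $\mathbb P^r\times S^{m-2r}$. On it, $P^\perp$ is the sum of the universal quotient bundle and the tangent bundle of the sphere, so its Euler number is nonzero. Thus the Euler form maps the line $H^m$ of the module of $\gamma$ isomorphically to the dual line $H^{2m}$. The integral above is therefore a nonzero multiple of $\|\gamma\|^2$.
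\end{proof}

\subsection{Generic vanishing}
\begin{thm}\label{van}
Let $V$ be an irreducible representation of $\Spin(L)$ on which $-1$ acts by $(-1)^s$, with $s>0$. Assume that $V$ is nontrivial or $s\ne m$. Let $\alpha\in H^s(Y^\circ,V)$ be a Hodge class on every $M_h$. Then $\alpha$ is generically zero on every $S$.
\end{thm}
\begin{proof}
For $s>m$, the class vanishes on affine open subsets. For odd $s$, there are no Hodge classes on $S^\circ$. So we are in the setting of Section 3.1.

By Propositions \ref{restrict} and \ref{exc}, the class of $a$ extends $\alpha$ and has a harmonic representative of type $(k,k)$. Write this representative as $\eta+\omega$, with $\eta\in\CH_0$ and $\omega\perp\CH_0$. By Proposition \ref{pair}, $\omega$ has decay $b_S$ and
\[
\|\omega\|^2=\langle a,\omega\rangle.
\]
The form $\omega$ is primitive. So it is the sum of a form $\omega'$ with $r=k$ and of Euler forms.

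Consider a cycle $S_F\otimes v$ with $\dim F=k$. It is a closed current of decay $(m-s-1)/2$. Its class is pure and generically zero, so it has a representative in $\CH_0$. By Proposition \ref{pair}, the cycle is orthogonal to $\omega$. It is also orthogonal to the Euler forms, whose types have no $O(m-k)$-invariants. By Lemma \ref{period}, $\omega'$ is a sum of test forms. Proposition \ref{restrict}(2) now gives $\langle a,\omega\rangle=0$. Hence $\omega=0$.
\end{proof}

\subsection{Multiplicative decompositions}
\begin{thm}\label{main}
Let $X$ be a hyperk\"ahler manifold with $b_2\ge6$. If $b_2$ is odd, assume $(\dagger)$. Let $f:\CX\to B$ be a smooth projective family of deformations of $X$. Then the decomposition of Proposition \ref{norm} is multiplicative over a dense Zariski open subset of $B$.
\end{thm}
\begin{proof}
Decompose $C_s\otimes\BC$ into irreducible representations. By Proposition \ref{hodge} and Theorem \ref{van}, all components of $o_s$ are generically zero on $S$, except possibly the invariant ones with $s=m$. If $b_2$ is even, then $m$ is odd and $C_m$ has no invariants. If $b_2$ is odd, these components are generically zero by Proposition \ref{hodge}.

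Generic vanishing passes to subvarieties. For a divisor $Z$, shrink the ambient variety so that $Z$ is smooth with equation $t$ and $o_s$ vanishes off $Z$. Then $o_s|_Z=\operatorname{Res}_Z(d\log t\cup o_s)=0$. For any other subvariety, use a flag of subvarieties which are smooth at its generic point.

We may assume $B$ smooth and connected. Choose a polarization $h$. A finite \'etale cover $B'\to B$ has an algebraic classifying map to $S^\circ$. By Proposition \ref{norm}, the classes $o_s$ on $B'$ are pulled back along this map. They are generically zero on the closure of its image, hence on $B'$. By transfer they are generically zero on $B$. Only finitely many $C_s$ are nonzero, so the theorem follows.
\end{proof}

\begin{cor}\label{kummer}
Let $f:\CX\to B$ be a smooth projective family of varieties of generalized Kummer type. Over a dense Zariski open subset of $B$, the complex $Rf_*\BQ$ has a multiplicative decomposition, and the perverse filtration of $f$ has a strongly multiplicative splitting.
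\end{cor}
\begin{proof}
In dimension $2$ we have $b_2=22$. In higher dimensions $b_2=7$, and the Hodge conjecture holds for all powers of every projective variety of this type \cite{FF,K}. So Theorem \ref{main} applies. Taking global cohomology gives the splitting.
\end{proof}

\begin{thebibliography}{BMM}
\bibitem[AV1]{AV1} E. Amerik, M. Verbitsky, \emph{Teichm\"uller space for hyperk\"ahler and symplectic structures}, J. Geom. Phys. 97 (2015).
\bibitem[AV2]{AV2} E. Amerik, M. Verbitsky, \emph{Collections of orbits of hyperplane type in homogeneous spaces, homogeneous dynamics, and hyperk\"ahler geometry}, IMRN (2020).
\bibitem[An]{An} V. Ancona, \emph{Espaces de Moishezon relatifs et alg\'ebrisation des modifications analytiques}, Math. Ann. 246 (1980).
\bibitem[BL]{BL} N. Bergeron, Z. Li, \emph{Tautological classes on moduli space of hyperk\"ahler manifolds}, arXiv:1703.04733.
\bibitem[BMM]{BMM} N. Bergeron, J. Millson, C. Moeglin, \emph{Hodge type theorems for arithmetic manifolds associated to orthogonal groups}, IMRN (2017).
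\bibitem[BW]{BW} A. Borel, N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.
\bibitem[De]{De} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35 (1968).
\bibitem[FF]{FF} S. Floccari, L. Fu, \emph{On the Hodge conjecture for hyper-K\"ahler varieties of generalized Kummer type of dimension divisible by four}, arXiv:2610.31740.
\bibitem[Fr]{Fr} J. Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'ENS 31 (1998), 181--279.
\bibitem[FTV]{FTV} L. Fu, Z. Tian, C. Vial, \emph{Motivic hyperK\"ahler resolution conjecture: I. Generalized Kummer varieties}, arXiv:1608.04968.
\bibitem[FM]{FM} J. Funke, J. Millson, \emph{Cycles with local coefficients for orthogonal groups and vector-valued Siegel modular forms}, Amer. J. Math. 128 (2006).
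\bibitem[HZ]{HZ} M. Harris, S. Zucker, \emph{Boundary cohomology of Shimura varieties III}, M\'em. SMF 85 (2001).
\bibitem[K]{K} \emph{On the Hodge conjecture for hyper-K\"ahler varieties of generalized Kummer type of dimension not divisible by 4}, arXiv:2612.14964.
\bibitem[Kn]{Kn} M. Kneser, \emph{Normalteiler ganzzahliger Spingruppen}, J. Reine Angew. Math. 311/312 (1979).
\bibitem[KR]{KR} S. Kudla, S. Rallis, \emph{A regularized Siegel--Weil formula: the first term identity}, Ann. of Math. 140 (1994).
\bibitem[LL]{LL} E. Looijenga, V. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997).
\bibitem[MSY]{MSY} D. Maulik, J. Shen, Q. Yin, \emph{Multiplicative decomposition theorem via deformation quantizations}, arXiv:2612.10076.
\bibitem[OT]{OT} P. Orlik, H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.
\bibitem[SS]{SS} L. Saper, M. Stern, \emph{$L_2$-cohomology of arithmetic varieties}, Ann. of Math. 132 (1990).
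\bibitem[So]{So} A. Soldatenkov, \emph{On the Hodge structures of compact hyperk\"ahler manifolds}, Math. Res. Lett. 28 (2021).
\bibitem[Ve]{Ve} T. N. Venkataramana, \emph{Cohomology of compact locally symmetric spaces}, Compositio Math. 125 (2001).
\bibitem[Vb]{Vb} M. Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013); erratum, 169 (2020).
\bibitem[Vi]{Vi} C. Vial, \emph{On the motive of some hyperK\"ahler varieties}, arXiv:1406.1073.
\bibitem[VZ]{VZ} D. Vogan, G. Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. 53 (1984).
\bibitem[Vo]{Vo} C. Voisin, \emph{Chow rings and decomposition theorems for families of K3 surfaces and Calabi--Yau hypersurfaces}, arXiv:1102.1607.
\bibitem[Wa]{Wa} N. Wallach, \emph{On the constant term of a square integrable automorphic form}, in Operator algebras and group representations II, Pitman, 1984.
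\bibitem[WW]{WW} X. Wen, Y. Wen, \emph{On the Hodge conjecture for hyper-K\"ahler varieties of generalized Kummer type: the remaining cases}, arXiv:2612.01140.
\bibitem[Z]{Z} Z. Zhang, \emph{Perverse filtration for generalized Kummer varieties of fibered surfaces}, arXiv preprint, June 2022.
\end{thebibliography}
\end{document}
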